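# Inference for high-dimensional quantum Gibbs models down to zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbs states and ground states of local Hamiltonians are the basic models for interacting quantum spins. Known guarantees for recovering the Hamiltonian from such a state are exponential in the inverse temperature $\beta$ or, for ground states, depend on the conditioning of an unknown matrix. We propose a regularized pseudo-likelihood approach whose cost is bounded uniformly in $\beta\in[1,\infty]$. The model has $n$ spins, a known stoquastic kinetic term containing a transverse field $\gamma$, and an unknown $k$-body potential with at most $d$ terms per spin. We show that $O((d/\gamma)^{4k}\varepsilon^{-2}\log n)$ copies, single-qubit measurements and polynomial time give accuracy $\varepsilon$. The interaction graph is unknown, and no spectral gap or decay of correlations is assumed. For transverse-field Ising models with fixed $k$ and $d\ge 2^{k-1}$, the optimal number of copies is $\Theta(\gamma^{-2k}\varepsilon^{-2}\log n)$. With finitely many parameters, one copy gives a root-$n$ consistent estimator. Finally, any Hamiltonian on a known bounded-degree graph can be learned from $O(\varepsilon^{-2}\log n)$ ground states if its coefficients receive known random perturbations of any fixed small size.

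## 1. Introduction

Quantum annealers and atom arrays produce data by preparing a low-energy state of many interacting spins and measuring it. The experimenter typically controls a driving field and wants to infer the couplings. A standard model is

$$
H_\theta=T+\sum_{1\le |S|\le k}\theta_S\prod_{j\in S}Z_j, \tag{1.1}
$$

where $T$ is a known kinetic term and $\theta$ is the parameter. With $T=-\gamma\sum_iX_i$ and $k=2$, this is the transverse-field Ising model. The data are copies of the Gibbs state, proportional to $e^{-\beta H_\theta}$, or of the ground state when $\beta=\infty$.

Likelihood methods need the partition function or the ground energy, which are intractable even for this example (Bravyi and Hastings, 2017). At a fixed positive temperature, inference is nevertheless well understood. Anshu et al. (2021) obtained polynomial sample complexity, Haah, Kothari and Tang (2024) optimal bounds at high temperature, and Bakshi et al. (2024) polynomial time at every fixed $\beta$. Chen, Anshu and Nguyen (2025) reached nearly optimal dependence on size and accuracy on lattices. Unknown graphs are treated by Lewis, Tang and Wright (2026) at high temperature and by Bergamaschi (2026). Yang (2026) reduced the temperature dependence on lattices to $e^{O(\beta)}$. For general Hamiltonians an exponential factor is necessary (Haah, Kothari and Tang, 2024), as it is for classical Ising models (Santhanam and Wainwright, 2012). None of these upper bounds is polynomial when $\beta\gg\log n$.

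Much less is known for ground states. Chertkov and Clark (2018), Qi and Ranard (2019) and Bairey, Arad and Lindner (2019) recover the Hamiltonian from linear equations satisfied by stationary states. Evans, Harper and Flammia (2019) add known control fields. The accuracy of these methods is governed by a singular value of a matrix that depends on the unknown state. To our knowledge, this singular value has not been bounded below for strongly interacting models on general graphs. For the transverse-field Ising model, Simard et al. (2025) prove that ground-state correlations determine the couplings, and invert this map with a neural network. On the negative side, Senge (2026, Section 10.30.58) reports that gapped chains with all weights unknown require a number of copies linear in $n$.

Our approach has a parallel in spatial statistics. Ba and Coeurjolly (2020) fit high-dimensional Gibbs point processes by penalizing the pseudo-likelihood of Besag (1975). Its score is local and contains no normalizing constant. It is centered by the Georgii–Nguyen–Zessin (GNZ) identity, and its variance is of the order of the volume without any mixing assumption. Their rates follow once the sensitivity matrix of the score is assumed to be bounded below.

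We settle the learning problem for (1.1) at all low temperatures, including zero, when $T$ is stoquastic and contains a transverse field. Among the equations of Bairey, Arad and Lindner, we use ones that reduce to the pseudo-likelihood score equations in the classical limit. The main step is to prove that their sensitivity matrix is bounded below, uniformly in $n$ and $\beta$ and polynomially in $\gamma$. This gives an efficient estimator for unknown graphs, the optimal number of copies for the Ising kinetic term, and consistency from one copy in the increasing-domain setting of Ba and Coeurjolly.

No such result holds for all local Hamiltonians, since different Hamiltonians can share a ground state. For general Hamiltonians we therefore change the experiment: the coefficients receive small known random perturbations. We show that this always suffices on a known graph of bounded degree.

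Section 2 introduces the models and Section 3 the estimators. Section 4 states the results and discusses their conditions. Running times are given in Section 5, and Section 6 concludes. Appendices A–E contain the proofs.

## 2. Quantum Gibbs models

### 2.1 Background and definitions

We consider $n\ge2$ qubits with Pauli matrices $X_i,Y_i,Z_i$. Matrices are written in the joint eigenbasis of the $Z_i$, indexed by $z\in\{-1,1\}^n$. A real function of $z$ is identified with a diagonal matrix. Thus $z_i=Z_i$, and we write $z_S=\prod_{j\in S}z_j$. The configuration $z$ with spin $l$ reversed is $z^l$. For $f=\sum_Su_Sz_S$, put

$$
\partial_Rf=\sum_{S\supseteq R}u_Sz_{S\setminus R},\qquad \partial_l=\partial_{\{l\}} .
$$

Equivalently, $\partial_Rf$ is the uniform average of $z_Rf$ over the spins in $R$.

Throughout, $\beta\in[1,\infty]$. For a state $\rho$ with von Neumann entropy $\mathsf S(\rho)$, let $\langle F\rangle=\operatorname{tr}(\rho F)$ and

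$$
\mathcal F_H(\rho)=\operatorname{tr}(\rho H)-\beta^{-1}\mathsf S(\rho),\qquad
\Phi(H)=\min_\rho\mathcal F_H(\rho),\qquad
\eta(\rho)=\mathcal F_H(\rho)-\Phi(H).
$$

We call $\eta$ the *excess* of $\rho$. A state with zero excess is an *equilibrium state*. It is the Gibbs state if $\beta<\infty$, and any ground state if $\beta=\infty$.

The function $\Phi$ is concave, and its value at $\beta=\infty$ is the limit of its values at finite $\beta$. For $\beta<\infty$, the derivative of $\Phi(H+tF)$ in $t$ is the mean of $F$ in the Gibbs state of $H+tF$. By definition, every state satisfies

$$
t\langle F\rangle\ge\Phi(H+tF)-\Phi(H)-\eta. \tag{2.1}
$$

An equilibrium state commutes with $H$, so that

$$
\langle[H,A]\rangle=0\qquad\text{for every }A. \tag{2.2}
$$

This identity plays the role of the GNZ formula.

Each qubit of each copy is measured along an independent, uniformly random Pauli axis. For a Pauli string $P$ acting on $|P|$ sites, the single-copy estimator is $3^{|P|}$ times the product of the outcomes on its support if the axes agree with $P$, and zero otherwise. It is unbiased for $\langle P\rangle$ (Huang, Kueng and Preskill, 2020). We extend it linearly, and a hat denotes its average over $N$ independent copies.

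### 2.2 Examples of models

In (1.1) we take

$$
T=-\gamma\sum_iX_i-\sum_{|B|\le k}T_B, \tag{2.3}
$$

where $T_B$ acts on the sites in $B$ and is real symmetric with nonnegative entries. A kinetic term with these signs is called *stoquastic*. The potential may have arbitrary signs. Examples include:

- transverse-field Ising models and their $k$-body versions, for which $T_B=0$;
- Rydberg arrays with a site-dependent drive, for which $T_{\{i\}}$ is a multiple of $X_i$;
- XXZ models in a transverse field, for which $T_{\{i,j\}}$ is a nonnegative multiple of $X_iX_j+Y_iY_j$.

By the Perron–Frobenius theorem, $H_\theta$ has a unique ground state, which is the limit of its Gibbs states. The spectral gap may be exponentially small in $n$.

## 3. Parametric estimation of the Hamiltonian

### 3.1 Pseudo-likelihood equations

Let $\mathcal J_i$ be the collection of sets of at most $k-1$ sites that do not contain $i$. For $u\in\mathbb R^{\mathcal J_i}$, put $f_u=\sum_Ru_Rz_R$. The parameters at site $i$ form the vector $\theta^i=(\theta_{R\cup\{i\}})_{R\in\mathcal J_i}$, and $m_i=f_{\theta^i}$ is the local field. If $f$ does not depend on $z_i$, the Pauli relations give

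$$
\tfrac{\mathrm i}{2}[H_\theta,Y_if]=X_im_if+\tfrac{\mathrm i}{2}[T,Y_if]. \tag{3.1}
$$

We therefore define the estimating function $\Psi_i(u)=G_iu+b_i$, where

$$
G_i(R,R')=\langle X_iz_Rz_{R'}\rangle,\qquad b_i(R)=\big\langle\tfrac{\mathrm i}{2}[T,Y_iz_R]\big\rangle .
$$

The sensitivity matrix $G_i$ and the vector $b_i$ are means of known observables, and $\beta$ is not needed to estimate them. In equilibrium, (2.2) gives $\Psi_i(\theta^i)=0$.

For $T=-\gamma\sum_iX_i$, the equation reads

$$
\langle X_im_if\rangle+\gamma\langle z_if\rangle-\gamma\sum_{l\ne i}\langle Y_iY_l\,\partial_lf\rangle=0. \tag{3.2}
$$

Divide by $\gamma$ and let $\gamma\to0$ with $n$ and $\beta<\infty$ fixed. First-order perturbation theory turns (3.2) into $\mathbb E[(z_i+\tanh\beta m_i)f]=0$, the pseudo-likelihood score equation of the classical model. The hyperbolic tangent saturates as $\beta$ grows, whereas (3.2) remains linear in $m_i$.

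### 3.2 Regularization

There are of order $n^k$ candidate interactions. We select among them with a lasso penalty whose weights increase with the order of the interaction:

$$
\hat\theta^i\in\operatorname*{argmin}_{\|u\|_1\le1}\Big\{\|\hat\Psi_i(u)\|_\infty+\lambda\|u\|_w\Big\},
\qquad \|u\|_w=\sum_R(6d)^{|R|}|u_R|. \tag{3.3}
$$

Here $d$ bounds the number of interactions per site. The supremum norm of the score is used as in the Dantzig selector (Candès and Tao, 2007). The weights prevent many small high-order terms from imitating one low-order term.

When $T=-\gamma\sum_iX_i$, a non-convex selection rule improves the dependence on $\gamma$. Put $q=d(k-1)$. Let $U$ be a set of at most $2q$ sites with $i\notin U$, and let $\mathbf 1_s$ indicate that $z$ agrees with $s\in\{-1,1\}^U$ on $U$. Define

$$
\pi(s)=\langle\mathbf 1_s\rangle,\qquad g(s)=\langle X_i\mathbf 1_s\rangle,\qquad
b(s)=\gamma\langle z_i\mathbf 1_s\rangle-\gamma\sum_{l\in U}\langle Y_iY_l\,\partial_l\mathbf 1_s\rangle .
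$$

Each observable in brackets is diagonal for some choice of axes on $U\cup\{i\}$. For this rule, its single-copy estimator is $3^{|U|+1}$ times its observed value if all those axes were drawn, and zero otherwise.

Let $s^*$ maximize $\hat\pi$. There is a unique multilinear polynomial of degree at most $k-1$ in the spins of $U$ that equals $-\hat b(s)/\hat g(s)$ at every $s$ within Hamming distance $k-1$ of $s^*$. We use the convention $x/0=0$, and denote the coefficient vector by $\hat u_U$. Finally, set $\tilde\theta^i=\hat u_{U_0}$, where

$$
U_0\in\operatorname*{argmin}_{|U'|\le q}\ \max_{U\supseteq U',\,|U|\le2q}\|\hat u_U-\hat u_{U'}\|_1. \tag{3.4}
$$

The comparison of a candidate neighborhood with its supersets follows Bresler, Mossel and Sly (2013) and Misra, Vuffray and Lokhov (2020).

Suppose instead that the couplings are explained by known covariates, so that $\theta_S=c_S^\top\vartheta$ with $\vartheta\in\mathbb R^p$. Let $C_i$ be the matrix with rows $c_{R\cup\{i\}}^\top$, $R\in\mathcal J_i$. We then pool the sites and define $\hat\vartheta$ by

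$$
\sum_iC_i^\top\hat\Psi_i(C_i\hat\vartheta)=0, \tag{3.5}
$$

with $\hat\vartheta=0$ if this system is singular.

### 3.3 General Hamiltonians

Let $\mathcal S$ be a known family of nonempty sets of sites, and let $\mathcal P$ consist of all Pauli strings whose support belongs to $\mathcal S$. Consider

$$
H_\theta=\sum_{P\in\mathcal P}\theta_PP. \tag{3.6}
$$

For each copy, a new vector $\xi$ with independent $\mathcal N(0,\sigma^2)$ coordinates is drawn and recorded. The copy is an equilibrium state of $H_{\theta+\xi}$, and $\mu_P(\xi)$ denotes its mean of $P$.

Let $\mathcal P_i$ be the strings in $\mathcal P$ that act on site $i$. A superscript $i$ now denotes restriction to $\mathcal P_i$. For $x\in\mathbb R^{\mathcal P_i}$, put $F_x=\sum_Px_PP$. For a single-site Pauli matrix $A$, define $D_A$ by $F_{D_Ax}=\frac{\mathrm i}{2}[F_x,A]$. This map kills the strings that commute with $A$ and permutes the others up to sign, preserving their supports. Hence $\|D_A\|\le1$ and $\sum_{A\in\{X_i,Y_i,Z_i\}}D_A^\top D_A=2I$.

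For $A$ acting on $i$, (2.2) says that $(\mu^i)^\top D_A(\theta^i+\xi^i)=0$. Multiplying by $\xi^i$ and averaging gives

$$
M_iD_A\theta^i=v_{i,A},\qquad M_i=-\mathbb E[\xi^i(\mu^i)^\top],\qquad v_{i,A}=\mathbb E[\xi^i(\mu^i)^\top D_A\xi^i]. \tag{3.7}
$$

We replace $\mu^i$ by its single-copy estimator and the expectations by sample means, and set

$$
\check\theta^i=\tfrac12\sum_{A\in\{X_i,Y_i,Z_i\}}D_A^\top\hat M_i^{-1}\hat v_{i,A}, \tag{3.8}
$$

with $\check\theta^i=0$ if $\hat M_i$ is singular.

## 4. Statistical properties

### 4.1 Notation and conditions

Let $\varepsilon\in(0,1]$, $\delta\in(0,1/2]$ and $\ell=\log(n/\delta)$. The smallest eigenvalue of a symmetric matrix is written $\nu_{\min}$. We use the following conditions.

- **(C.1)** The kinetic term is known and has the form (2.3), with $0<\gamma\le1$ and $\sum_{B\ni i}\|T_B\|\le1$ for every $i$.
- **(C.2)** For every $i$, $\sum_{S\ni i}|\theta_S|\le1$.
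- **(C.3)** Every site belongs to at most $d$ sets $S$ with $\theta_S\neq0$.
- **(C.4)** We have $\theta_S=c_S^\top\vartheta$, with $\|c_S\|_2\le1$ and $\nu_{\min}(n^{-1}\sum_Sc_Sc_S^\top)\ge\alpha>0$. Every site belongs to at most $d$ sets with $c_S\ne0$ and at most $d$ sets with $T_B\ne0$.
- **(C.5)** In (3.6), the members of $\mathcal S$ have at most $k$ sites, and every site belongs to at most $d$ of them. Moreover, $\|\theta\|_\infty\le1$ and $0<\sigma\le1$.

We also put

$$
\kappa=\Big(\frac{\gamma}{4e^4}\Big)^{2k},\qquad \lambda_0=\frac{\kappa}{4(6d)^{2k}} .
$$

### 4.2 Main results

No constant below depends on $n$ or on $\beta\in[1,\infty]$. We begin with the rate of the penalized estimator.

**Theorem 1.** *Assume (C.1)–(C.2), and let the data be $N$ copies of a state with excess $\eta$. There is a constant $C$, depending only on $k$, such that the following hold with probability at least $1-\delta$.*

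*(i) If (C.3) holds and $\lambda=\lambda_0$, then*

$$
\max_i\|\hat\theta^i-\theta^i\|_1\le C\Big(\frac d\gamma\Big)^{2k}\Big(\sqrt{\ell/N}+\sqrt\eta\Big).
$$

*(ii) If $\eta=0$ and $\lambda=0$, then, without any sparsity assumption,*

$$
\max_i\max_{|R|=k-1}|\hat\theta^i_R-\theta^i_R|\le C\gamma^{-k}(\ell/N)^{1/4}.
$$

In equilibrium, $O((d/\gamma)^{4k}\varepsilon^{-2}\ell)$ copies thus give accuracy $\varepsilon$. Thresholding at $\varepsilon$ then recovers the interaction graph if all nonzero coefficients exceed $2\varepsilon$ in absolute value. Part (ii) covers summable long-range pair interactions. The tolerated excess is unrelated to the spectral gap, so the measured state may even be orthogonal to the ground state.

The bound is polynomial in $d/\gamma$. Take $T=-\sum_iX_i$ and an arbitrary potential with $|\theta_S|\le1$. After division by $n^{k-1}$, the Hamiltonian satisfies (C.1)–(C.3) with $d=1/\gamma=n^{k-1}$. Hence every such model, however dense, can be learned from its ground state in polynomial time.

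The next result identifies the optimal number of copies.

**Theorem 2.** *Let $T=-\gamma\sum_iX_i$, assume (C.1)–(C.3), and let the data be $N$ copies of the equilibrium state.*

*(i) There is a constant $C$, depending only on $k$ and $d$, such that $N\ge C\gamma^{-2k}\varepsilon^{-2}\ell$ implies $\max_i\|\tilde\theta^i-\theta^i\|_1\le\varepsilon$ with probability at least $1-\delta$.*

*(ii) Let $\beta=\infty$, $d\ge2^{k-1}$, $n\ge k$ and $\varepsilon\le2^{-k}/5$. Suppose a procedure, using arbitrary collective measurements, estimates all coefficients within $\varepsilon$ with probability at least $1-\delta$ for every admissible $\theta$. Then*

$$
N\ge\frac{1}{18\cdot4^k\,\gamma^{2k}\varepsilon^2}\log\frac{\lfloor n/k\rfloor}{8\delta}.
$$

For fixed $k,d$ and $\delta\le1/16$, the two bounds have the same order in $\gamma$, $\varepsilon$, $n$ and $\delta$.

We next consider one realization on an increasing domain.

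**Theorem 3.** *Assume (C.1), (C.2) and (C.4), and let the data be one copy of the equilibrium state. As $n\to\infty$ with $k,d,p,\gamma,\alpha$ fixed, $\hat\vartheta-\vartheta=O_{\mathrm P}(n^{-1/2})$, uniformly in $\beta\in[1,\infty]$.*

The last result has no sign condition and no known part of the Hamiltonian other than the perturbation.

**Theorem 4.** *Assume (C.5), and let the data be as in Section 3.3. There is a constant $C$, depending only on $k$ and $d$, such that*

$$
N\ge C\sigma^{-k4^{k+1}}\varepsilon^{-2}\ell
$$

*implies $\max_i\|\check\theta^i-\theta^i\|_2\le\varepsilon$ with probability at least $1-\delta$.*

### 4.3 Discussion of the conditions

The norm bounds in (C.1)–(C.2) fix the unit of energy. Condition (C.4) is a design condition on the covariates. None of the conditions concerns correlations, the gap or the sensitivity matrix, so quantum critical points are included. Theorem 2(ii) shows that the cost must diverge as the transverse field vanishes.

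Some knowledge of $T$ is necessary, even to find the graph. On three spins, let $\psi(z)=\exp\{az_2(z_1+z_3)+a'z_1z_3\}$ with small $a,a'>0$. For any positive $\gamma_1,\gamma_2,\gamma_3$, this positive vector is annihilated by

$$
-\sum_i\gamma_iX_i+\sum_i\gamma_i\frac{\psi(z^i)}{\psi(z)},
$$

and is therefore its ground state. Up to a constant, the potential has only pair terms, and

$$
\theta_{\{1,3\}}=\gamma_2\sinh^2(2a)-(\gamma_1+\gamma_3)\cosh(2a)\sinh(2a').
$$

This coupling vanishes for some fields and not for others, while the ground state stays the same. An unknown overall factor in $T$ causes no such problem. Given a lower bound on that factor, rescaling shows that $H_\theta$ is recovered up to scale.

The sign condition cannot be dropped either. Take $T=-\gamma(X_1+X_2)+\frac14(X_1X_2+Y_1Y_2+Z_1Z_2)$. The singlet is the ground state of $T+\theta z_1z_2$ for all small $\gamma$ and $\theta$. This example also shows that Theorem 4 fails at $\sigma=0$.

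## 5. Numerical aspects

We count arithmetic operations for fixed $k$. The estimator (3.3) uses Pauli strings on at most $2k-1$ sites, whose empirical means cost $O(Nn^{2k-1})$ operations. It then solves one linear program per site, with $O(n^{k-1})$ variables and constraints. The exponent of $n$ depends on neither $d$ nor $\beta$.

For fixed $d$, the rule (3.4) costs $O(Nn^{2q+1})$ operations, and (3.8) costs $O(Nn)$. For fixed $d$ and $p$, (3.5) also costs $O(Nn)$. All measurements are non-adaptive and act on single qubits.

## 6. Discussion and conclusion

A known transverse field removes the exponential cost of low temperature from the estimation of a classical potential. For the Ising kinetic term, the remaining cost is exactly of order $\gamma^{-2k}$. For general Hamiltonians, small known perturbations play the role of the field. In both cases the estimating equations are local and linear, and the work lies in bounding their sensitivity matrix.

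Several questions are left open. We do not know whether the rate of Theorem 2 can be reached in time $n^{O(k)}$, or whether measurements in the $Z$ basis alone allow an efficient algorithm. The exponent of $\sigma$ in Theorem 4 is not optimized. We also do not prove a polynomial bound for learning a generic non-stoquastic Hamiltonian from its unperturbed ground state.

## Appendix A: Auxiliary lemmas

For real matrices, $A\succcurlyeq B$ means that every entry of $A-B$ is nonnegative. If $A\succcurlyeq B$ and the off-diagonal entries of $B$ are nonnegative, then

$$
e^A\succcurlyeq e^B\succcurlyeq0. \tag{A.1}
$$

To see this, add a large multiple of the identity to both matrices and expand the exponentials.

The first lemma is the source of the uniformity in $\beta$. It is a finite-energy argument: reversing a few spins during one unit of imaginary time has a bounded cost, whatever the total time $\beta$. The use of $\partial_R$ to isolate a coefficient is borrowed from Klivans and Meka (2017).

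**Lemma 1.** *Let $1\le\beta<\infty$, $0<\gamma\le1$, $R\in\mathcal J_i$ and $U=R\cup\{i\}$. Let $K=K_0+K_1$, where $K_0$ and $K_1$ are real symmetric, $K_0$ acts trivially on $U$, and $\|K_1\|\le L$. Suppose that $K_0$ and $K_1+\frac\gamma2\sum_{l\in U}X_l$ have nonpositive off-diagonal entries. If $f$ does not depend on $z_i$ and $|\partial_Rf|\ge a\ge 0$ everywhere, then in the Gibbs state of $K$,*

$$
\langle X_if^2\rangle\ge(\gamma/4)^{2k}e^{-2L}a^2 .
$$

*Proof.* The hypotheses give $-K\succcurlyeq-K_0+\frac\gamma2\sum_{l\in U}X_l-LI$. Put $J=\prod_{l\in U}(I+X_l)$, which commutes with $K_0$. Since $e^{\gamma X_l/4}\succcurlyeq\frac\gamma4(I+X_l)$ and $|U|\le k$, (A.1) yields

$$
e^{-K/2}\succcurlyeq e^{-L/2}(\gamma/4)^k\,Je^{-K_0/2}.
$$

Next, $JX_if^2J=Jf^2J$ has nonnegative entries. Each diagonal entry is the sum of $f^2$ over the spins in $U$, with the other spins fixed. This sum is at least $a^2$, because $\partial_Rf$ is an average of $\pm f$ over such configurations. Thus $JX_if^2J\succcurlyeq a^2I$. As $X_if^2\succcurlyeq0$, we obtain

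$$
e^{-K/2}X_if^2e^{-K/2}\succcurlyeq e^{-L}(\gamma/4)^{2k}a^2e^{-K_0}.
$$

Multiply by $e^{-(\beta-1)K}\succcurlyeq0$ and take traces. The left side becomes $\operatorname{tr}(e^{-\beta K}X_if^2)$. For the right side, the Golden–Thompson inequality $\operatorname{tr}(e^Ae^B)\ge\operatorname{tr}e^{A+B}$, valid for Hermitian $A,B$, gives

$$
\operatorname{tr}\big(e^{-(\beta-1)K}e^{-K_0}\big)\ge\operatorname{tr}e^{-\beta K+K_1}\ge e^{-L}\operatorname{tr}e^{-\beta K}. \qquad\blacksquare
$$

**Lemma 2.** *Let $\mathcal T\subseteq\mathcal J_i$ with $|\mathcal T|\le d$, and suppose that $\|u_{\mathcal T^c}\|_w\le2\|u_{\mathcal T}\|_w$. Then there is $R\in\mathcal J_i$ such that $|\partial_Rf_u|\ge(6d)^{-k}\|u\|_w$ everywhere.*

*Proof.* Assume $u\neq0$, and choose $R\in\mathcal T$ maximizing $(6d)^{|R|}|u_R|$. Then $\|u\|_w\le3d(6d)^{|R|}|u_R|$, so

$$
\sum_{R'\supsetneq R}|u_{R'}|\le(6d)^{-|R|-1}\|u\|_w\le\tfrac12|u_R| .
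$$

Consequently $|\partial_Rf_u|\ge|u_R|/2\ge(6d)^{-|R|-1}\|u\|_w$. Finally, $|R|+1\le k$. $\blacksquare$

**Lemma 3.** *Assume (C.1)–(C.2), and consider a state with excess $\eta$.*

*(a) If $|\partial_Rf_u|\ge a\ge0$ everywhere for some $R\in\mathcal J_i$, then $u^\top G_iu\ge\kappa a^2-2\gamma^{-1}\eta\|u\|_1^2$.*

*(b) We have $\|\Psi_i(\theta^i)\|_\infty^2\le\eta^2+6k\eta$.*

*Proof.* Write $H=H_\theta$. The terms of $H$ that meet a given set of at most $k$ sites have total norm at most $3k$.

(a) By homogeneity, take $\|u\|_1=1$, so that $f_u^2\le1$. Put $F=X_if_u^2$, whose mean is $u^\top G_iu$. For $0\le t\le\gamma/2$, let $K=H+tF$. Let $K_1$ consist of $tF$ and the terms of $H$ that meet $R\cup\{i\}$. Lemma 1 applies with $L=4k$ and gives $\frac{\mathrm d}{\mathrm dt}\Phi(H+tF)\ge\kappa a^2$ for finite $\beta$. Hence

$$
\Phi(H+\tfrac\gamma2F)-\Phi(H)\ge\tfrac\gamma2\kappa a^2 .
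$$

This inequality passes to $\beta=\infty$. Now apply (2.1) with $t=\gamma/2$.

(b) Let $A=Y_iz_R$ and $r=\langle\frac{\mathrm i}2[H,A]\rangle$. By (3.1), $r$ is the $R$th coordinate of $\Psi_i(\theta^i)$. Since $A^2=I$,

$$
e^{-\mathrm itA}He^{\mathrm itA}=H+\sin(2t)\,\tfrac{\mathrm i}2[H,A]+\sin^2(t)\,(AHA-H).
$$

Unitary conjugation preserves entropy, and $\|AHA-H\|\le6k$. Therefore $-\eta\le r\sin2t+3k(1-\cos2t)$ for every $t$. Minimizing over $t$ gives $(r^2+9k^2)^{1/2}\le3k+\eta$. $\blacksquare$

We also need Bogoliubov's inequality and a weak form of the Falk–Bruch inequality (see Dyson, Lieb and Simon, 1978). Let $\beta<\infty$, and let $H$ have eigenvalues $E_a$ with Gibbs weights $\rho_a$. Put $\Lambda_{ab}=(\rho_a-\rho_b)/(E_b-E_a)$, with value $\beta\rho_a$ if $E_a=E_b$. For Hermitian $F$, write $\bar F=F-\langle F\rangle$ in the eigenbasis of $H$, and define

$$
\chi(F)=\sum_{a,b}\Lambda_{ab}|\bar F_{ab}|^2,\qquad
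\mathcal E(F)=\sum_{a,b}\Lambda_{ab}(E_b-E_a)^2|F_{ab}|^2=\langle[F,[H,F]]\rangle .
$$

By Duhamel's formula, $\chi(F)=-\frac{\mathrm d^2}{\mathrm dt^2}\Phi(H+tF)\big|_{t=0}$.

**Lemma 4.** *In a Gibbs state with $1\le\beta<\infty$, all Hermitian $F$ and $A$ satisfy*

$$
|\langle[F,A]\rangle|^2\le\chi(F)\,\mathcal E(A),\qquad
\langle\bar F^2\rangle\le\chi(F)+\tfrac12\sqrt{\chi(F)\,\mathcal E(F)} .
$$

*Proof.* The first bound is the Cauchy–Schwarz inequality applied to

$$
\langle[F,A]\rangle=\sum_{a,b}\Lambda_{ab}(E_b-E_a)\bar F_{ab}A_{ba}.
$$

For the second, $\Lambda_{ab}\ge\beta\min(\rho_a,\rho_b)$ implies

$$
\tfrac12(\rho_a+\rho_b)\le\Lambda_{ab}+\tfrac12\Lambda_{ab}|E_b-E_a| .
$$

Multiply by $|\bar F_{ab}|^2$, sum over $a,b$, and use Cauchy–Schwarz again. $\blacksquare$

## Appendix B: Proof of Theorem 1

From now on, $c$ and $C$ are positive constants whose values may change. In this appendix they depend only on $k$.

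Every entry of $G_i$ and $b_i$ is the mean of a combination of Pauli strings on at most $2k-1$ sites. The absolute values of its coefficients sum to at most $C$. For $b_i$, this follows from (C.1), because the Pauli coefficients of $T_B$ have absolute sum at most $2^k\|T_B\|$. Hoeffding's inequality and a union bound over the strings show that, with probability at least $1-\delta$,

$$
\max_i\sup_{\|u\|_1\le1}\|\hat\Psi_i(u)-\Psi_i(u)\|_\infty\le\zeta:=C\sqrt{\ell/N}.
$$

We work on this event. Fix $i$, put $\Delta=\hat\theta^i-\theta^i$ and $r=\|\Psi_i(\theta^i)\|_\infty$, and let $\mathcal T$ be the support of $\theta^i$. The vector $\theta^i$ is feasible in (3.3). Comparing its objective value with that of $\hat\theta^i$ gives

$$
\|G_i\Delta\|_\infty+\lambda\|\Delta_{\mathcal T^c}\|_w\le2(r+\zeta)+\lambda\|\Delta_{\mathcal T}\|_w. \tag{B.1}
$$

*Proof of (i).* Always $\|\Delta\|_1\le2$. If $\eta>\gamma\lambda_0$, then $\sqrt\eta/\lambda_0\ge\sqrt{\gamma/\lambda_0}\ge1$, and the claim holds for $C$ large enough. Suppose therefore that $\eta\le\gamma\lambda_0$. We use the usual cone argument for the lasso (Bickel, Ritov and Tsybakov, 2009).

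If $\|\Delta_{\mathcal T^c}\|_w\le2\|\Delta_{\mathcal T}\|_w$, Lemmas 2 and 3(a) give

$$
\|\Delta\|_w\|G_i\Delta\|_\infty\ge\Delta^\top G_i\Delta\ge4\lambda_0\|\Delta\|_w^2-2\lambda_0\|\Delta\|_1^2\ge2\lambda_0\|\Delta\|_w^2 .
$$

Then (B.1) implies $\lambda_0\|\Delta\|_w\le2(r+\zeta)$.

Otherwise, $\|\Delta_{\mathcal T^c}\|_w-\|\Delta_{\mathcal T}\|_w\ge\|\Delta\|_w/3$, and (B.1) implies $\lambda_0\|\Delta\|_w\le6(r+\zeta)$.

In both cases $\|\Delta\|_1\le6(r+\zeta)/\lambda_0$. Since $\eta\le1$, Lemma 3(b) gives $r\le\sqrt{7k\eta}$, which proves (i).

*Proof of (ii).* Here $r=0$ and $\lambda=0$, so $\|G_i\Delta\|_\infty\le2\zeta$. If $|R|=k-1$, then $\partial_Rf_\Delta$ is the constant $\Delta_R$. Lemma 3(a) yields $\kappa\Delta_R^2\le\Delta^\top G_i\Delta\le4\zeta$. $\blacksquare$

## Appendix C: Proof of Theorem 2

*Proof of (i).* Constants now depend on $k$ and $d$.

**Step 1: a pointwise bound.** Let $H=H_\theta$, and let $H'$ be the sum of the terms that do not meet site $l$. Then $H=H'-\gamma X_l+z_lm_l$ with $|m_l|\le1$. By (A.1),

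$$
e\cdot e^{\gamma X_l}e^{-H'}\succcurlyeq e^{-H}\succcurlyeq e^{-1}\cdot e^{\gamma X_l}e^{-H'} .
$$

Also $X_le^{\gamma X_l}\succcurlyeq\tanh(\gamma)e^{\gamma X_l}$, and $e^{-2}\tanh\gamma\ge h:=\gamma/10$ for $\gamma\le1$. Therefore $X_le^{-H}\succcurlyeq he^{-H}$. Multiplying on the right by $e^{-(\beta-1)H}\succcurlyeq0$ gives

$$
\rho(z^l,z')\ge h\,\rho(z,z')\qquad\text{for all }z,z'.
$$

This passes to $\beta=\infty$. Since $\rho$ is symmetric, the same bound holds in its second argument. Summing over the configurations that agree with $s$ on $U$, we get

$$
g(s)\ge h\,\pi(s),\qquad h^2\pi(s)\le\pi(s^l)\le h^{-2}\pi(s)\quad(l\in U). \tag{C.6}
$$

**Step 2: concentration.** For an observable $O$ in the definition of $\pi$, $g$ or $b$, the single-copy estimator is bounded by $C$ and has second moment $3^{|U|+1}\langle O^2\rangle$. For $O=\mathbf 1_s$, $X_i\mathbf 1_s$ or $z_i\mathbf 1_s$, we have $\langle O^2\rangle=\pi(s)$. For $O=Y_iY_l\partial_l\mathbf 1_s$, (C.6) gives

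$$
\gamma^2\langle O^2\rangle=\tfrac14\gamma^2\{\pi(s)+\pi(s^l)\}\le C\pi(s).
$$

There are at most $Cn^{2q+1}$ triples $(i,U,s)$. By Bernstein's inequality, with probability at least $1-\delta$ all of them satisfy

$$
|\hat\pi(s)-\pi(s)|+|\hat g(s)-g(s)|+|\hat b(s)-b(s)|\le C\Big(\sqrt{\pi(s)\ell/N}+\ell/N\Big). \tag{C.7}
$$

**Step 3: sets containing the true neighborhood.** Let $N\ge C_0\gamma^{-2k}\varepsilon^{-2}\ell$, with $C_0$ large. Some pattern has probability at least $2^{-2q}$, so (C.7) implies $\pi(s^*)\ge2^{-2q-1}$. By (C.6), every $s$ within distance $k-1$ of $s^*$ has $\pi(s)\ge c\gamma^{2k-2}$. For these patterns, the right side of (C.7) is at most $CC_0^{-1/2}\gamma\varepsilon\pi(s)$. In particular, $\hat g(s)\ge h\pi(s)/2$.

Let $U_*$ be the set of spins on which $m_i$ depends, so that $|U_*|\le q$. If $U\supseteq U_*$, equation (3.2) with $f=\mathbf 1_s$ gives $g(s)m_i(s)+b(s)=0$. Since $|m_i|\le1$, the patterns above satisfy

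$$
\Big|\frac{\hat b(s)}{\hat g(s)}+m_i(s)\Big|\le\frac{|\hat b(s)-b(s)|+|\hat g(s)-g(s)|}{\hat g(s)}\le CC_0^{-1/2}\varepsilon .
$$

In the basis $\prod_{l\in R}(1-s^*_lz_l)/2$, with $R\subseteq U$ and $|R|\le k-1$, evaluation on this Hamming ball is a triangular zero-one matrix with unit diagonal. Interpolation is therefore well defined and has norm at most $C$. For $C_0$ large enough,

$$
\|\hat u_U-\theta^i\|_1\le\varepsilon/3\qquad\text{whenever }U\supseteq U_*,\ |U|\le2q .
$$

**Step 4: selection.** The criterion in (3.4) is at most $2\varepsilon/3$ at $U_*$, and hence also at $U_0$. Taking $U=U_0\cup U_*$ gives

$$
\|\hat u_{U_0}-\theta^i\|_1\le\|\hat u_{U_0}-\hat u_U\|_1+\|\hat u_U-\theta^i\|_1\le\varepsilon .
$$

*Proof of (ii).* Give every site the Hamiltonian $-\gamma X_i+z_i/2$, and form $m=\lfloor n/k\rfloor$ disjoint blocks of $k$ sites. On each block $B$, we either add nothing or add $\tau\Pi$, where

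$$
\Pi=\prod_{i\in B}\frac{1+z_i}{2},\qquad \tau=3\cdot2^k\varepsilon\le\frac35 .
$$

Up to an irrelevant constant, this increases by $3\varepsilon$ the coefficient of each nonempty subset of $B$. All $2^m$ resulting Hamiltonians satisfy (C.2)–(C.3). An $\varepsilon$-accurate estimator identifies which one was chosen.

Let $H_0$ be the unperturbed Hamiltonian of a block, with ground energy $E_0$ and ground state $\phi_0$. Its gap is at least one. Under $\phi_0$, the spins are independent, and each equals $+1$ with probability $\frac12\{1-(1+4\gamma^2)^{-1/2}\}\le\gamma^2$.

Let $\phi_1$ be the ground state of $H_1=H_0+\tau\Pi$. Since $\Pi$ is positive semidefinite, all excited eigenvalues of $H_1$ are at least $E_0+1$. Moreover, $(H_1-E_0)\phi_0=\tau\Pi\phi_0$. Hence the fidelity $\mathsf f=|\langle\phi_0,\phi_1\rangle|^2$ satisfies

$$
1-\mathsf f\le\tau^2\|\Pi\phi_0\|^2\le\tau^2\gamma^{2k}\le\tfrac12,
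\qquad\text{so that}\qquad \mathsf f\ge e^{-2\tau^2\gamma^{2k}} .
$$

Let $\omega_x$ be the projector on $\phi_x^{\otimes N}$. As in the two-state bound of Helstrom (1976), put $W=\frac14(\omega_0+\omega_1+|\omega_0-\omega_1|)$. In the positive semidefinite order, $W\ge\omega_x/2$ for $x=0,1$. Also

$$
\operatorname{tr}W=\tfrac12\big(1+\sqrt{1-\mathsf f^N}\big)\le1-\mathsf f^N/4 .
$$

It follows that $W^{\otimes m}\ge2^{-m}\omega_{x_1}\otimes\dots\otimes\omega_{x_m}$ for every $x\in\{0,1\}^m$. Under the uniform prior, any measurement thus identifies $x$ with probability at most $(\operatorname{tr}W)^m$. Consequently $1-\delta\le\exp(-m\mathsf f^N/4)$, which gives $m\mathsf f^N\le8\delta$. Substituting the lower bound on $\mathsf f$ proves the claim. $\blacksquare$

## Appendix D: Proof of Theorem 3

Constants now depend on $k,d,p,\gamma,\alpha$. Put

$$
\hat G=\sum_iC_i^\top\hat G_iC_i,\qquad \hat\Psi=\sum_iC_i^\top\hat\Psi_i(\theta^i).
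$$

When $\hat G$ is invertible, $\hat\vartheta-\vartheta=-\hat G^{-1}\hat\Psi$. Fix a unit vector $v\in\mathbb R^p$, write $H=H_\theta$ and $f_i=f_{C_iv}$, and define

$$
A=\sum_iY_if_i,\qquad F=\tfrac{\mathrm i}2[H,A],\qquad Q=\sum_iX_if_i^2 .
$$

Then $v^\top\hat\Psi=\hat F$, $v^\top\hat Gv=\hat Q$ and $|f_i|\le d$.

Each of $H,A,F,Q$ is a sum of Pauli strings with bounded coefficients and bounded supports, with boundedly many strings at each site. The same holds for their single and double commutators, which therefore have norm $O(n)$. For strings with disjoint supports, the product of the single-copy estimators is the estimator of the product. Counting the tuples with overlapping supports gives, for each fixed integer $m\ge1$,

$$
\mathbb E\hat F^m=\langle F^m\rangle+O(n^{m-1}),\qquad \mathbb E\hat Q^m=\langle Q^m\rangle+O(n^{m-1}). \tag{D.1}
$$

**Step 1: the score.** For finite $\beta$, we have $\langle F\rangle=0$, $\chi(F)=\mathcal E(A)/4\le Cn$ and $\mathcal E(F)\le Cn$. Lemma 4 gives $\langle F^2\rangle\le Cn$, and this passes to $\beta=\infty$. By (D.1), applied to each coordinate vector $v$, we get $\hat\Psi=O_{\mathrm P}(\sqrt n)$.

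**Step 2: a bound for all states.** Let $0\le t\le t_0:=\gamma/(2d^2)$. In $K=H+tQ$, regard $-X_l(\gamma-tf_l^2)$ as one local term, and note that $\gamma-tf_l^2\ge\gamma/2$. For each $i$, Lemma 2, with $\mathcal T$ the support of $C_iv$, gives a set $R$ such that $|\partial_Rf_i|\ge c\|C_iv\|_2$. Apply Lemma 1 with $K_1$ the sum of the terms that meet $R\cup\{i\}$, and with $L=C$. Since $\sum_i\|C_iv\|_2^2\ge\alpha n$, there is $c_0>0$ such that

$$
\Phi(H+t_0Q)-\Phi(H)\ge4c_0t_0n .
$$

This also holds at $\beta=\infty$. By (2.1), every state $\varphi$ satisfies

$$
\operatorname{tr}(\varphi Q)\ge4c_0n-\eta(\varphi)/t_0. \tag{D.2}
$$

**Step 3: the lower tail of $Q$.** The variable $Q/n$ need not concentrate, so we argue by conditioning. Choose a smooth, compactly supported function $h:\mathbb R\to[0,\pi/2]$ that equals $\pi/2$ on $[-d^2,2c_0]$ and vanishes on $[3c_0,\infty)$. Put

$$
B_1=\sin h(Q/n),\qquad B_2=\cos h(Q/n),\qquad r_j=\langle B_j^2\rangle,\qquad \varphi_j=B_j\rho B_j/r_j,
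$$

omitting any index with $r_j=0$. Fourier inversion and the bound $\|[H,e^{\mathrm itQ/n}]\|\le|t|\,\|[H,Q]\|/n$ show that $\|[H,B_j]\|\le C$. Since $B_1^2+B_2^2=I$, the state $\sum_jr_j\varphi_j$ has energy at most $\langle H\rangle+C$.

A unital channel does not decrease entropy, and mixing two states adds at most $\log2$ to their average entropy. Hence $\sum_jr_j\mathsf S(\varphi_j)\ge\mathsf S(\rho)-\log2$. As $\eta(\rho)=0$ and $\beta\ge1$, we obtain $\sum_jr_j\eta(\varphi_j)\le C$.

On the other hand, $\operatorname{tr}(\varphi_1Q)\le3c_0n$, so (D.2) gives $\eta(\varphi_1)\ge c_0t_0n$. Therefore

$$
\langle\mathbf 1(Q\le2c_0n)\rangle\le r_1\le C/n .
$$

**Step 4: conclusion.** Both $\hat Q/n$ and $Q/n$ are bounded by $C$. By (D.1) and polynomial approximation, $\mathbb E g(\hat Q/n)-\langle g(Q/n)\rangle\to0$ for every continuous $g$. Step 3 then gives $\mathrm P(\hat Q\le c_0n)\to0$, uniformly in $\beta$.

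Since $\|\hat G\|\le Cn$, a fixed finite net of the unit sphere shows that $\nu_{\min}(\hat G)\ge c_0n/2$ with probability tending to one. Together with Step 1, this proves the theorem. $\blacksquare$

## Appendix E: Proof of Theorem 4

Constants now depend on $k$ and $d$. Note that $|\mathcal P_i|\le3^kd$. The proof rests on the following bound for the sensitivity matrix.

**Lemma 5.** *Under (C.5), the matrix $M_i$ is symmetric and $\nu_{\min}(M_i)\ge c\,\sigma^{2k4^k}$.*

*Proof.* First let $\beta<\infty$, and compute $\chi$ and $\mathcal E$ in the Gibbs state of $H_{\theta+\xi}$. The vector $\mu(\xi)$ is the gradient of $\Phi(H_{\theta+\xi})$. Gaussian integration by parts shows that $M_i$ is symmetric and that

$$
\|x\|_*^2:=x^\top M_ix=\sigma^2\,\mathbb E\chi(F_x).
$$

Thus $\|\cdot\|_*$ is a seminorm. We identify a string with its coordinate vector. For a Pauli string $A$ on at most $k$ sites,

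$$
0\le\mathcal E(A)\le4\sum_{j\in\operatorname{supp}A}\ \sum_{P\in\mathcal P_j}(1+|\xi_P|),
$$

so $\mathbb E[\mathcal E(A)^2]\le C$. We establish three properties of the seminorm.

(a) *Every $P\in\mathcal P_i$ satisfies $\|P\|_*\le1$.* Indeed, $\|P\|_*^2=-\mathbb E[\xi_P\mu_P]\le\sigma$.

(b) *If $\|x\|_2\le1$ and $A$ is a single-site Pauli matrix, then $\|D_Ax\|_*\le C\|x\|_*^{1/2}$.* Put $y=D_Ax$. The definition of $M_i$, Lemma 4 and Cauchy–Schwarz give

$$
\begin{aligned}
\|y\|_*^2&=-\mathbb E\big[(y^\top\xi^i)\big\langle\tfrac{\mathrm i}2[F_x,A]\big\rangle\big]\\
&\le\tfrac12\big(\mathbb E[(y^\top\xi^i)^2\mathcal E(A)]\big)^{1/2}\big(\mathbb E\chi(F_x)\big)^{1/2}\\
&\le C\sigma\big(\mathbb E\chi(F_x)\big)^{1/2}=C\|x\|_* .
\end{aligned}
$$

(c) *If $P',P''\in\mathcal P_i$ anticommute, then $\|P'\|_*+\|P''\|_*\ge c\sigma$.* For $a^2+b^2=1$, the square of $aP'+bP''$ is the identity. Hence $\langle P'\rangle^2+\langle P''\rangle^2\le1$, and the two variances sum to at least one. Averaging the second inequality of Lemma 4 yields

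$$
1\le\sum_{P\in\{P',P''\}}\Big(\mathbb E\chi(P)+C\sqrt{\mathbb E\chi(P)}\Big),
$$

which proves (c).

Now let $\|x\|_2=1$, and fix $P\in\mathcal P_i$. At a site $j$ of its support, let $A$ be the factor of $P$, and let $B$ be one of the other two Pauli matrices at $j$. The map $D_AD_B$ kills every string whose factor at $j$ is not $A$. In the remaining strings it replaces $A$ by $B$, up to sign.

Apply such a map at every site of the support of $P$. This takes at most $2k$ commutators and produces a vector

$$
y'=\pm x_PP'+\sum_Q\pm x_QQ' .
$$

The sum runs over the strings $Q$ that agree with $P$ on its support and have strictly larger support. All the strings $P'$ and $Q'$ belong to $\mathcal P_i$. By (a), $\|x\|_*\le C$, so iterating (b) gives $\|y'\|_*\le C\|x\|_*^{4^{-k}}$.

Changing the choice of $B$ at one site produces a second vector of the same form. Its leading string $P''$ anticommutes with $P'$. Properties (a) and (c) and the triangle inequality now give

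$$
c\sigma|x_P|\le C\|x\|_*^{4^{-k}}+2\sum_{|Q|>|P|}|x_Q| .
$$

By downward induction on $|P|$, from $k$ to $1$, we obtain $\|x\|_\infty\le C\sigma^{-k}\|x\|_*^{4^{-k}}$. Since $\|x\|_\infty\ge c$, this proves $\|x\|_*\ge c\sigma^{k4^k}$.

It remains to treat $\beta=\infty$. The concave functions $\xi\mapsto\Phi(H_{\theta+\xi})$ converge to the ground energy as $\beta\to\infty$. Their gradients therefore converge wherever the limit is differentiable, which is almost everywhere. By (2.1), the vector $\mu(\xi)$ of any ground state is a supergradient of the limit, so it equals the gradient at those points. Dominated convergence shows that $M_i$ converges to its value at $\beta=\infty$, and the bound is preserved. $\blacksquare$

We can now prove the theorem. The single-copy estimators of $\mu_P$ are bounded by $3^k$ and are unbiased given $\xi$. Each entry of $\hat M_i$ and $\hat v_{i,A}$ is thus an average of independent variables with the correct mean and with subexponential norm at most $C$. For $N\ge\ell$, Bernstein's inequality and a union bound give, with probability at least $1-\delta$,

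$$
\max_{i,A}\big(\|\hat M_i-M_i\|+\|\hat v_{i,A}-v_{i,A}\|_2\big)\le C\sqrt{\ell/N}.
$$

For the stated $N$, Lemma 5 implies that $\hat M_i$ is invertible and $\|\hat M_i^{-1}\|\le C\sigma^{-2k4^k}$. By (3.7)–(3.8),

$$
\check\theta^i-\theta^i=\tfrac12\sum_AD_A^\top\hat M_i^{-1}\big\{\hat v_{i,A}-v_{i,A}-(\hat M_i-M_i)D_A\theta^i\big\}.
$$

The norm of this vector is at most $C\sigma^{-2k4^k}\sqrt{\ell/N}$, which is at most $\varepsilon$ when the constant in the theorem is large enough. $\blacksquare$
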